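\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}

\title[SQG with additive noise in the Wiener algebra]{A short construction of solutions to the surface quasi-geostrophic equation with generic additive noise}
\author{Claude}
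\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bechtold, Lange and Wichmann proved that the surface quasi-geostrophic equation with additive noise has global weak solutions whose moments are bounded linearly by those of the stochastic convolution. We give a short, self-contained proof of their theorem. The residual is measured in the Wiener algebra, where the non-linearity is controlled by one elementary inequality for its symbol. The iteration is pathwise, propagates a single quantitative estimate and needs no balancing of parameters. It yields an adapted solution with an almost sure linear bound, from which all the moment bounds follow.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the randomly forced surface quasi-geostrophic (SQG) equation on $\TT^2=\R^2/(2\pi\Z)^2$,
\begin{equation}\label{eq:sqg}
\partial_t\theta+u\cdot\nabla\theta=-\nu\Lambda^\gamma\theta+\Lambda^\delta\dot W,
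\qquad u=\nabla^\perp\Lambda^{-1}\theta .
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $W$ is a stochastic process on $(\Omega,\mathcal F,\mathbb P)$. The noise will matter only through its stochastic convolution
\begin{equation}\label{eq:z}
z(t)=\int_0^t e^{-\nu(t-s)\Lambda^\gamma}\Lambda^{\delta-1}\dd W_s ,
\end{equation}
which we extend by zero if it is given only for $t\ge0$. With $\mathcal R=\nabla\Lambda^{-1}$, the substitution $\theta=\Lambda(g+z)$ turns \eqref{eq:sqg} into
\begin{equation}\label{eq:main}
\nabla\cdot\big(-\partial_t\mathcal Rg+\nabla^\perp(g+z)\,\Lambda(g+z)\big)
=\nabla\cdot\big(\nu\Lambda^{\gamma-1}\nabla g\big)
\quad\text{on }\R\times\TT^2 .
\end{equation}
We use the solution concept of \cite{BLW}.

\begin{definition}\label{def:weak}
A process $g$ with paths in $C(\R;\dot H^{1/2}(\TT^2))$ is a \emph{weak solution} of \eqref{eq:main} if, almost surely, every $\xi\in C_c^\infty(\R\times\TT^2)$ satisfies
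\begin{equation}\label{eq:weak}
\langle\nabla\cdot[-\partial_t\mathcal Rg],\xi\rangle
-\langle\Lambda(g+z),\nabla^\perp(g+z)\cdot\nabla\xi\rangle
=\langle\nabla\cdot[\nu\Lambda^{\gamma-1}\nabla g],\xi\rangle .
\end{equation}
The quadratic term is extended from smooth functions to $H^{1/2}$ by continuity, see Lemma~\ref{lem:Q}.
\end{definition}

Our aim is a simple proof of the main theorem of Bechtold, Lange and Wichmann \cite{BLW}. Its norms are recalled in Section~\ref{sec:notation}. As in \cite[Section~3]{BLW}, they are all uniform over time intervals of length one.

\begin{theorem}\label{thm:main}
Let $\nu\ge0$, $\gamma<3/2$ and $\delta\in\R$. Assume that \eqref{eq:z} is well defined and that, for some $m\ge1$, $\alpha>0$ and $\kappa>1/2$,
\begin{equation}\label{eq:hyp}
C_{z,m}:=[z]_{L^{2m}_\omega C^\alpha_\loc C^{1+}_x}
+\norm{z}_{L^{2m}_\omega C_\loc C^{1+\kappa}_x}<\infty .
\end{equation}
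Then \eqref{eq:main} has a weak solution $g$ with
\begin{equation}\label{eq:bound}
\norm{g}_{L^{2m}_\omega C_\loc B^{1/2}_{\infty,1}}\le C\,(C_{z,m}+1).
\end{equation}
The constant $C$ depends only on $\kappa$. The solution is adapted to the completed filtration of $z$ and is the same for all $m$ for which \eqref{eq:hyp} holds.
\end{theorem}

The proof in \cite{BLW} estimates six kinds of error in $L^m(\Omega)$ and balances them by means of four coupled sequences of parameters. The bound on the principal error is taken from \cite{CKL}, where it rests on a Leibniz expansion of $\Lambda$ and on kernel estimates for linear and bilinear multipliers. We keep the plane wave ansatz of these papers and shorten the argument in four ways.
\begin{itemize}
\item We work with $\ell^1$ norms of Fourier coefficients, which $\kappa>1/2$ permits. Multipliers are then estimated by the size of their symbols, with no logarithmic loss, and the principal error is handled by computing the limits of finitely many numbers.
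\item A step only has to divide the residual by four. For this the square root in the usual amplitude can be replaced by its first order Taylor polynomial, which creates no new frequencies.
\item We mollify only the new amplitude, and neither the equation nor the previous iterate, so there is no mollification commutator. The three parameters of a step are chosen one after the other, each sufficiently large or small.
\item All estimates are pathwise, relative to a slowly varying majorant $M(t)$ of $z$. An expectation is taken once, at the end.
\end{itemize}
We do not track how fast the frequencies grow. The small additional H\"older regularity which \cite{BLW} obtains in a separate corollary is therefore not recovered here.

\subsection{Earlier work on SQG}
Global weak solutions of the unforced equation were found by Resnick \cite{Res} and Marchand \cite{Mar}. The cancellation that gives the non-linearity a meaning at low regularity goes back to their work, and Lemma~\ref{lem:Q} is a Fourier series form of it. Non-uniqueness was proved by Buckmaster, Shkoller and Vicol \cite{BSV} and, by another method, by Isett and Ma \cite{IM}. See \cite{DGR,BJN} for later developments. The closest deterministic work is the construction of steady states by Cheng, Kwon and Li \cite{CKL}. From it we take the use of two modulated plane waves with wave vectors of equal length, the form of their leading interaction, and the fact that two directions suffice. Lemmas~\ref{lem:waves} and~\ref{lem:amp} are our versions of these facts.

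Choosing each frequency large after everything else has been fixed is as old as Nash's paper \cite{Nash}. Christ \cite{Chr} ran such an iteration on finitely supported Fourier series for the non-linear Schr\"odinger equation. Gismondi, Ma, Pathak and Radu \cite{GMPR} measure the error of a scheme for generalized KdV equations in Wiener norms of negative order.

\subsection{Convex integration with noise}
Most early stochastic schemes bound the noise by means of stopping times, see for instance \cite{HZZa} and, for SQG, \cite{Yam}. Chen, Dong and Zhu \cite{CDZ} put expectations into the inductive estimates instead. The scheme of \cite{CKL} was carried over to spatial noise in \cite{HZZb}, to space-time white noise in \cite{HLZZ} and to generic noise in \cite{BLW}. From these three papers we borrow the frequency truncation of the noise, one-sided mollification in time, and the normalization of the amplitude by the size of the residual. Our majorant $M$ is modelled on Tao's frequency envelopes \cite{Tao}, with time in place of the dyadic scale.

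\subsection{Structure of the paper}
Section~\ref{sec:notation} fixes notation and rewrites \eqref{eq:main} in Fourier variables. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ci}. In Section~\ref{sec:cons} we read off exponential moments and non-uniqueness. The appendix proves two classical embeddings, so that no result from the papers above is needed.

\section{Notation and preliminaries}\label{sec:notation}
For a Banach space $X$, let $\norm{f}_{C_tX}$ be the supremum norm and $[f]_{C^\alpha_tX}$ the $\alpha$-H\"older seminorm of $f\colon[t,t+1]\to X$. For processes we put
\[
\norm{f}_{L^{2m}_\omega C_\loc X}=\sup_{t\in\R}\big(\mathbb E\norm{f}_{C_tX}^{2m}\big)^{\frac1{2m}},
\qquad
[f]_{L^{2m}_\omega C^\alpha_\loc X}=\sup_{t\in\R}\big(\mathbb E[f]_{C^\alpha_tX}^{2m}\big)^{\frac1{2m}} .
\]
The H\"older spaces $C^{1+\kappa}_x$ and the Besov space $B^{1/2}_{\infty,1}$ on $\TT^2$ are the usual ones, and $\dot H^{1/2}$ consists of the mean-free elements of $H^{1/2}$. The symbol $C^{1+}_x$ means $C^{1+\epsilon}_x$ for some $\epsilon>0$. Of this last norm we only use that it dominates the $L^\infty$ norm.

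We write $e_k(x)=e^{ik\cdot x}$, $f=\sum_{k\in\Z^2}\hat f(k)e_k$ and $k^\perp=(-k_2,k_1)$. All powers of $\Lambda$ annihilate constants. For $\vartheta\in\R$, the weighted Wiener space $A^\vartheta$ consists of the real $f$ with
\[
\norm{f}_\vartheta:=\sum_{k\in\Z^2}\max\{1,\abs k\}^\vartheta\,\abs{\hat f(k)}<\infty .
\]
The norm of a pair of functions is the sum of the two norms. We have $\norm{fh}_0\le\norm f_0\norm h_0$, and a Fourier multiplier with a real, even symbol acts on $A^0$ with norm at most the supremum of the modulus of that symbol. We denote by $\cP_\mu$ the real trigonometric polynomials with frequencies in $\{\abs k\le\mu\}$, and by $P_\mu$ the sharp projection onto these frequencies.

For $k,k'\in\R^2$ let
\[
\sigma(k,k')=\frac{(k^\perp\cdot k')\,(\abs k-\abs{k'})}{2\abs{k+k'}^2}
\quad\text{if }k+k'\ne0,\qquad \sigma(k,-k)=0,
\]
and define
\[
Q(f,h)=\sum_{k,k'\in\Z^2}\sigma(k,k')\hat f(k)\hat h(k')\,e_{k+k'} .
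\]
As $\sigma(k,k')=\sigma(k',k)=\sigma(-k,-k')$, the bilinear map $Q$ is symmetric and takes real functions to real functions. Its values are mean-free.

\begin{lemma}\label{lem:Q}
For $0\le\vartheta\le1$,
\begin{equation}\label{eq:Q}
\norm{Q(f,h)}_0\le\tfrac12\norm f_\vartheta\norm h_{1-\vartheta}.
\end{equation}
For $\xi\in C^\infty(\TT^2)$ the quadratic form $f\mapsto\langle\Lambda f,\nabla^\perp f\cdot\nabla\xi\rangle$ has a unique continuous extension from smooth functions to $H^{1/2}$. For $f\in A^{1/2}$ it satisfies
\begin{equation}\label{eq:form}
-\langle\Lambda f,\nabla^\perp f\cdot\nabla\xi\rangle=\langle Q(f,f),\Lambda^2\xi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We have $\abs{k^\perp\cdot k'}=\abs{k^\perp\cdot(k+k')}\le\abs k\abs{k+k'}$ and $\big|\abs k-\abs{k'}\big|\le\abs{k+k'}$. By symmetry,
\begin{equation}\label{eq:symbol}
\abs{\sigma(k,k')}\le\tfrac12\min\{\abs k,\abs{k'}\}\le\tfrac12\abs k^\vartheta\abs{k'}^{1-\vartheta},
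\end{equation}
which gives \eqref{eq:Q}. For smooth $f$, symmetrizing in $k$ and $k'$ shows that
\[
\nabla\cdot(\Lambda f\,\nabla^\perp f)
=-\sum_{k,k'}(k^\perp\cdot k')\abs{k'}\hat f(k)\hat f(k')e_{k+k'}=\Lambda^2Q(f,f).
\]
This is \eqref{eq:form} for smooth $f$. The right-hand side of \eqref{eq:form} is the diagonal of the bilinear form
\[
(f,h)\mapsto(2\pi)^2\sum_{p\in\Z^2}\abs p^2\hat\xi(-p)\sum_{k+k'=p}\sigma(k,k')\hat f(k)\hat h(k').
\]
By \eqref{eq:symbol} with $\vartheta=1/2$ and the Cauchy--Schwarz inequality in the inner sum, this form is bounded on $H^{1/2}\times H^{1/2}$. Its diagonal is thus the continuous extension, unique by density, and it equals $\langle Q(f,f),\Lambda^2\xi\rangle$ for every $f\in A^{1/2}\subset H^{1/2}$.
\end{proof}

\begin{remark}
The arXiv version of \cite{BLW} states the extension for the unsymmetrized bilinear form. Its symbol $(k^\perp\cdot k')\abs{k'}$ has size $\lambda^2$ at $k=(\lambda,0)$, $k'=(-\lambda,1)$, so continuity does require symmetrization. Definition~\ref{def:weak} is unaffected, since it involves only the diagonal.
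\end{remark}

We define the \emph{residual} of $g$ by
\begin{equation}\label{eq:residual}
\cE(g)=Lg+Q(g+z,g+z),\qquad L=\Lambda^{-1}\partial_t+\nu\Lambda^{\gamma-1}.
\end{equation}
If $g$ and $z$ have paths in $C(\R;A^{1/2})$, then by \eqref{eq:form} and $\nabla\cdot\mathcal R=-\Lambda$ the identity \eqref{eq:weak} reads $\langle\cE(g),\Lambda^2\xi\rangle=0$. It therefore suffices to find a mean-free $g$ of this kind with $\cE(g)=0$ in the sense of distributions.

\section{Convex integration}\label{sec:ci}
The solution will be a sum of corrections, each of which divides the bound on the residual by four. We proceed as follows:
\begin{enumerate}
\item we build a correction at a fixed time, with no randomness present;
\item we use it to reduce the residual on all of $\Omega\times\R$, relative to a majorant of $z$;
\item we iterate and choose the majorant.
\end{enumerate}

\subsection{Building blocks}
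\subsubsection{Ansatz}
Let $v_1=(2,1)$ and $v_2=(1,2)$. For a pair of amplitudes $a=(a_1,a_2)$ and $\lambda\in\mathbb N$ put
\[
V_\lambda a=2\lambda^{-1/2}\sum_{j=1}^2a_j(x)\cos(\lambda v_j\cdot x).
\]
For large $\lambda$ the self-interaction of $V_\lambda a$ will be close to
\[
D(a)=T_1(a_1^2)+T_2(a_2^2),
\]
where $T_j$ is the multiplier with the real, even symbol
\[
\tau_j(p)=\frac{(v_j^\perp\cdot p)(v_j\cdot p)}{\sqrt5\,\abs p^2}\quad(p\neq0),\qquad\tau_j(0)=0.
\]
Since $\abs{\tau_j}\le\sqrt5/2\le2$, we have
\begin{equation}\label{eq:D}
\norm{D(a)-D(b)}_0\le2\norm{a+b}_0\norm{a-b}_0 .
\end{equation}

\begin{lemma}\label{lem:waves}
Let $\lambda\ge\mu\ge1$ and $a\in\cP_\mu\times\cP_\mu$. The frequencies of $V_\lambda a$ lie in $\{\lambda\le\abs k\le4\lambda\}$, and
\begin{align}
\norm{V_\lambda a}_\vartheta&\le2\max\{1,4^\vartheta\}\,\lambda^{\vartheta-1/2}\norm a_0
\qquad(\vartheta\in\R),\label{eq:size}\\
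\norm{Q(V_\lambda a,V_\lambda a)-D(a)}_0&\le c_\mu(\lambda)\norm a_0^2,\label{eq:osc}
\end{align}
where $c_\mu(\lambda)$ does not depend on $a$ and tends to $0$ as $\lambda\to\infty$ with $\mu$ fixed.
\end{lemma}

\begin{proof}
Let $v,v'$ range over $\{\pm v_1,\pm v_2\}$, let $k,k'$ range over the lattice points of modulus at most $\mu$, and set $a_{\pm v_j}=a_j$. Then
\[
V_\lambda a=\lambda^{-1/2}\sum_{v,k}\hat a_v(k)e_{\lambda v+k}.
\]
As $\abs v=\sqrt5$ and $\abs k\le\lambda$, this gives the frequency localization and \eqref{eq:size}. Moreover,
\begin{equation}\label{eq:expand}
Q(V_\lambda a,V_\lambda a)=\sum_{v,v',k,k'}
\frac{\sigma(\lambda v+k,\lambda v'+k')}{\lambda}\,
\hat a_v(k)\hat a_{v'}(k')\,e_{\lambda(v+v')+k+k'} .
\end{equation}
We compute the limit of each fraction as $\lambda\to\infty$.

If $v+v'\ne0$, then $\sigma$ is continuous at $(v,v')$. By homogeneity the fraction equals $\sigma(v+k/\lambda,v'+k'/\lambda)$. It tends to $\sigma(v,v')$, which is $0$ because $\abs v=\abs{v'}$.

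If $v=-v'=\pm v_j$, put $p=k+k'$. For $p=0$ the fraction is $0=\frac12\tau_j(0)$. For $p\ne0$ it equals
\[
\frac{(v+k/\lambda)^\perp\cdot p}{2\abs p^2}\,\big(\abs{\lambda v+k}-\abs{\lambda v-k'}\big)
\longrightarrow\frac{v^\perp\cdot p}{2\abs p^2}\,\frac{v\cdot p}{\abs v}=\tfrac12\tau_j(p).
\]

Each $j$ occurs with two signs, so replacing all fractions in \eqref{eq:expand} by their limits gives exactly $D(a)$. There are finitely many fractions, and $\sum_v\norm{a_v}_0=2\norm a_0$. Hence \eqref{eq:osc} holds with $c_\mu(\lambda)$ equal to four times the largest distance of a fraction from its limit.
\end{proof}

\subsubsection{Amplitudes}
Next we solve $D(a)=-q$ up to an error of relative size $1/8$.

\begin{lemma}\label{lem:amp}
There is a map $\Phi$ from the mean-free elements of $A^0$ to $A^0\times A^0$ such that $\Phi(0)=0$, $\Phi(q)\in\cP_\mu\times\cP_\mu$ whenever $q\in\cP_\mu$, and
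\begin{align}
\norm{q+D(\Phi(q))}_0&\le\tfrac18\norm q_0,\label{eq:cancel}\\
\norm{\Phi(q)-\Phi(q')}_0&\le9\norm{q-q'}_0^{1/2}.\label{eq:holder}
\end{align}
\end{lemma}

\begin{proof}
For $p\ne0$ the two numbers $\sqrt5\abs p^2\tau_j(p)$ are $2(p_2^2-p_1^2)\pm3p_1p_2$. The larger of their moduli is $2\abs{p_2^2-p_1^2}+3\abs{p_1p_2}\ge\frac32\abs p^2$. So there is a least index $j(p)$ with $\abs{\tau_{j(p)}(p)}\ge1/2$, and $j(-p)=j(p)$. Let $S_j$ be the multiplier whose symbol is $-1/(2\tau_j(p))$ where $j(p)=j$, and $0$ elsewhere. For mean-free $q$,
\[
2(T_1S_1+T_2S_2)q=-q,\qquad\norm{S_1q}_0+\norm{S_2q}_0\le\norm q_0 .
\]
With the convention that $q/\rho=0$ for $q=0$, define
\[
\Phi_j(q)=\rho+S_j(q/\rho),\qquad\rho=4\norm q_0^{1/2},\qquad j=1,2 .
\]
No frequency other than $0$ is added. For $q\ne0$ we have $\Phi_j(q)^2=\rho^2+2S_jq+\rho^{-2}(S_jq)^2$. Since $T_j$ annihilates constants,
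\[
\norm{q+D(\Phi(q))}_0=\rho^{-2}\Big\lVert\sum_{j=1}^2T_j\big((S_jq)^2\big)\Big\rVert_0
\le\frac{2\norm q_0^2}{\rho^2}=\tfrac18\norm q_0 .
\]

For \eqref{eq:holder}, put $\eta=\norm{q-q'}_0^{1/2}$ and $\rho'=4\norm{q'}_0^{1/2}$. We may assume $\rho\ge\rho'$ and $\rho>0$. Then $\rho-\rho'\le4\eta$ and $\eta\le(2\norm q_0)^{1/2}\le\rho/2$, so that
\[
\Big\lVert\frac q\rho-\frac{q'}{\rho'}\Big\rVert_0
\le\frac{\eta^2}{\rho}+\frac{\rho'}{16\rho}(\rho-\rho')\le\frac\eta2+\frac\eta4\le\eta .
\]
Hence $\norm{\Phi(q)-\Phi(q')}_0\le2(\rho-\rho')+\eta\le9\eta$.
\end{proof}

\subsection{The residual in terms of a control}
Fix $\beta\in(1/2,1)$ and $\alpha\in(0,1]$. Inequalities between processes are meant at every point of $\Omega\times\R$, and ``adapted'' refers to the completed filtration of $z$.

\begin{definition}\label{def:control}
A \emph{control} for $z$ is a function $M\colon\Omega\times\R\to[1,\infty)$ such that, whenever $\abs{t-s}\le1$,
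\begin{equation}\label{eq:control}
M(s)\le2M(t),\quad\ \norm{z(t)}_\beta\le M(t),\quad\ 
\norm{z(t)-z(s)}_{L^\infty}\le M(t)\abs{t-s}^\alpha .
\end{equation}
Given $M$, an adapted mean-free process $g$ is \emph{regular} if there are deterministic $\mu$ and $K$ such that $g$ has paths in $C^2(\R;\cP_\mu)$ and $\norm{\partial_t^dg}_0\le KM$ for $d=0,1,2$.
\end{definition}

Sums of regular processes are regular. If $M$ is a control, then
\begin{equation}\label{eq:tail}
\norm{z-P_Nz}_{1/2}\le N^{1/2-\beta}M\qquad(N\ge1).
\end{equation}
By \eqref{eq:control}, $M$ is locally bounded in time and $P_Nz$ is continuous in time. Thus \eqref{eq:tail} shows that $z$ has paths in $C(\R;A^{1/2})$.

The following proposition is the inductive step. The constants $\mu$ and $K$ of a regular process do not appear in its conclusion, which is why we need not track them.

\begin{proposition}\label{prop:step}
Let $M$ be a control for $z$, let $g$ be regular, and suppose that $\norm{\cE(g)}_0\le r^2M^2$ for a deterministic $r>0$. Then there is a regular process $w$ with
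\[
\norm w_{1/2}\le80\,rM,\qquad\norm{\cE(g+w)}_0\le\tfrac14r^2M^2 .
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:step}}
Put $\varepsilon=r^2/32$. We choose deterministic parameters $N$, $\ell$ and $\lambda$, in this order. The letter $K$ stands for finite constants that may depend on $g,r,\nu,\gamma,\beta$ and on the parameters already fixed. They do not depend on $\omega$, on time, or on the parameter being chosen. We use $M\le M^2$ without comment.

\subsubsection{Truncation error}
Let $q=Lg+Q(g+P_Nz,g+P_Nz)$. By \eqref{eq:Q} and \eqref{eq:tail},
\begin{equation}\label{eq:err1}
\norm{\cE(g)-q}_0=\norm{Q(z-P_Nz,\,2g+z+P_Nz)}_0\le KN^{1/2-\beta}M^2\le\varepsilon M^2
\end{equation}
for $N$ large. Fix such an $N$. The process $q$ is adapted and mean-free, takes values in $\cP_\mu$ for some deterministic $\mu\ge1$, and satisfies $\norm q_0\le(r^2+\varepsilon)M^2$.

Let $\abs{t-s}\le1$. Each of $g$, $\partial_tg$ and $P_Nz$ has a fixed finite set of frequencies. By regularity and \eqref{eq:control}, each therefore has $A^{1/2}$ norm at most $KM(t)$ at the times $s$ and $t$, and an increment between them of $A^{1/2}$ norm at most $KM(t)\abs{t-s}^\alpha$. With \eqref{eq:Q} this gives
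\begin{equation}\label{eq:qholder}
\norm{q(t)-q(s)}_0\le KM(t)^2\abs{t-s}^\alpha .
\end{equation}

\subsubsection{Mismatch error}
Let $b(t)=\Phi(q(t))$. This is a continuous adapted process in $\cP_\mu\times\cP_\mu$. By \eqref{eq:holder} with $q'=0$, and by \eqref{eq:cancel},
\begin{equation}\label{eq:err2}
\norm b_0\le10\,rM,\qquad\norm{q+D(b)}_0\le\tfrac18(r^2+\varepsilon)M^2 .
\end{equation}

\subsubsection{Mollification error}
Fix $\psi\in C_c^\infty((0,1))$ with $\psi\ge0$ and $\int\psi=1$. For $\ell\in(0,1]$ set
\[
a(t)=\int_0^1\psi(s)\,b(t-\ell s)\dd s .
\]
This process is smooth in time, takes values in $\cP_\mu\times\cP_\mu$, and is adapted because it uses only the past of $b$. Since $M(t-\ell s)\le2M(t)$,
\begin{equation}\label{eq:a}
\norm a_0\le20\,rM,\qquad
\norm{\partial_t^da}_0\le20\,r\,\ell^{-d}\norm{\psi^{(d)}}_{L^1}M\quad(d=1,2).
\end{equation}
From \eqref{eq:holder} and \eqref{eq:qholder} we get $\norm{a-b}_0\le K\ell^{\alpha/2}M$. By \eqref{eq:D},
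\begin{equation}\label{eq:err3}
\norm{D(a)-D(b)}_0\le K\ell^{\alpha/2}M^2\le\varepsilon M^2
\end{equation}
for $\ell$ small. Fix such an $\ell$.

\subsubsection{Oscillation error}
Let $w=V_\lambda a$ with an integer $\lambda\ge\mu$. By Lemma~\ref{lem:waves} and \eqref{eq:a}, $w$ is regular and $\norm w_{1/2}\le4\norm a_0\le80\,rM$. Expanding \eqref{eq:residual} gives
\begin{equation}\label{eq:decomp}
\cE(g+w)=\big[\cE(g)-q\big]+\big[q+D(b)\big]+\big[D(a)-D(b)\big]+G,
\end{equation}
where
\[
G=\big[Q(w,w)-D(a)\big]+2Q(g+z,w)+Lw .
\]
We apply \eqref{eq:osc} and \eqref{eq:Q}, and then \eqref{eq:size} and \eqref{eq:a}:
\begin{align*}
\norm G_0&\le c_\mu(\lambda)\norm a_0^2+\norm{g+z}_\beta\norm w_{1-\beta}
+\norm{\partial_tw}_{-1}+\nu\norm w_{\gamma-1}\\
&\le K\big(c_\mu(\lambda)+\lambda^{1/2-\beta}+\lambda^{-3/2}+\lambda^{\gamma-3/2}\big)M^2 .
\end{align*}
Because $\beta>1/2$ and $\gamma<3/2$, this is at most $\varepsilon M^2$ for every sufficiently large $\lambda$. Inserting this bound and \eqref{eq:err1}, \eqref{eq:err2}, \eqref{eq:err3} into \eqref{eq:decomp}, we obtain
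\[
\norm{\cE(g+w)}_0\le\big(\tfrac18r^2+4\varepsilon\big)M^2=\tfrac14r^2M^2 .
\]
This proves the proposition.\qed

\subsection{Convergence and an explicit control}
Iterating Proposition~\ref{prop:step} gives a pathwise form of the main theorem.

\begin{theorem}\label{thm:path}
If $M$ is a control for $z$, then \eqref{eq:main} has an adapted weak solution $g$ with paths in $C(\R;A^{1/2})$ such that
\begin{equation}\label{eq:path}
\norm{g(t)}_{1/2}\le160\,M(t)\qquad\text{on }\Omega\times\R .
\end{equation}
\end{theorem}

\begin{proof}
The process $g_0=0$ is regular, and $\norm{\cE(0)}_0=\norm{Q(z,z)}_0\le M^2$. Applying Proposition~\ref{prop:step} with $r=2^{-n}$ for $n=0,1,\dots$ yields regular processes $g_n$ with
\[
\norm{\cE(g_n)}_0\le4^{-n}M^2,\qquad\norm{g_{n+1}-g_n}_{1/2}\le80\cdot2^{-n}M .
\]
For every $\omega$, the sequence $g_n$ converges in $A^{1/2}$, locally uniformly in time. The limit $g$ is continuous, adapted and mean-free, and it satisfies \eqref{eq:path}. By \eqref{eq:Q}, $Q(g_n+z,g_n+z)\to Q(g+z,g+z)$ in $A^0$, locally uniformly in time. Also $Lg_n\to Lg$ in the sense of distributions. Hence $\cE(g)=\lim_n\cE(g_n)=0$, and $g$ is a weak solution by the observation following \eqref{eq:residual}.
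\end{proof}

It remains to find a control whose moments are comparable to those of $z$. The control need not be adapted, since it enters only the estimates and none of the formulas defining the corrections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After lowering the exponents if necessary, we have $\alpha\le1$ and $1/2<\kappa<1$. Let $\beta$ be the midpoint of $(1/2,\kappa)$. For $n\in\Z$ and $t\in\R$ set
\[
Z_n=\norm z_{C_nA^\beta}+[z]_{C^\alpha_nL^\infty},\qquad
M(t)=1+4\sum_{n\in\Z}2^{-\abs{t-n}}Z_n .
\]
Lemma~\ref{lem:emb} gives $\norm{Z_n}_{L^{2m}(\Omega)}\le C_\kappa C_{z,m}$, with $C_\kappa$ depending only on $\kappa$. As $\sum_n2^{-\abs{t-n}}\le4$, Minkowski's inequality yields
\begin{equation}\label{eq:Mmoment}
\sup_{t\in\R}\norm{M(t)}_{L^{2m}(\Omega)}\le1+16\,C_\kappa C_{z,m}.
\end{equation}
By the triangle inequality in the exponent, $M(s)\le2^{\abs{t-s}}M(t)$. Thus $M$ is finite everywhere once the null set $\{M(0)=\infty\}$ is discarded, and the first condition in \eqref{eq:control} holds. The other two hold because $M(t)\ge\sum_{\abs{t-n}\le2}Z_n$ and the intervals $[n,n+1]$ with $\abs{t-n}\le2$ cover $[t-1,t+1]$. So $M$ is a control, and it does not depend on $m$.

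Let $g$ be given by Theorem~\ref{thm:path}, with $g=0$ on the discarded set. By Lemma~\ref{lem:emb} and \eqref{eq:path}, there is an absolute constant $C'$ such that
\[
\norm g_{C_tB^{1/2}_{\infty,1}}\le C'\norm g_{C_tA^{1/2}}\le320\,C'M(t)
\qquad\text{for all }t\in\R .
\]
Taking $L^{2m}(\Omega)$ norms and using \eqref{eq:Mmoment} proves \eqref{eq:bound}.
\end{proof}

\section{Consequences}\label{sec:cons}
Two consequences pointed out in \cite{BLW} also follow directly from the construction above. For noises that satisfy \eqref{eq:hyp} we refer to \cite[Section~4]{BLW}.

\subsection{Exponential moments}
\begin{corollary}
If $\sup_{m\ge1}m^{-1/2}C_{z,m}<\infty$, then for some $\epsilon>0$ the solution of Theorem~\ref{thm:main} satisfies
\[
\sup_{t\in\R}\mathbb E\exp\Big(\epsilon\norm g^2_{C_tB^{1/2}_{\infty,1}}\Big)<\infty .
\]
\end{corollary}

\begin{proof}
Neither $g$ nor $C$ in \eqref{eq:bound} depends on $m$. Hence there is $K$ such that the $2m$-th moment of the norm is at most $(Km)^m\le(eK)^m\,m!$ for all $t$ and all integers $m\ge1$. Expand the exponential and take $\epsilon<1/(eK)$.
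\end{proof}

\subsection{A continuum of solutions}
\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, for each $c\in[-1,1]$ there is an adapted weak solution $g$ with $P_1g(t)=c\cos x_1$ for all $t$, almost surely. It satisfies \eqref{eq:bound} with $C$ depending only on $\kappa$ and $\nu$.
\end{corollary}

\begin{proof}
Start the iteration from $g_0=c\cos x_1$. This process is regular, and
\[
\norm{\cE(g_0)}_0\le\nu+\tfrac12(1+M)^2\le(\nu+2)M^2 .
\]
Use $r=2^{-n}\sqrt{\nu+2}$ and take $\lambda\ge2$ in every step. Then $P_1$ annihilates all corrections by Lemma~\ref{lem:waves}, and $\norm g_{1/2}\le(1+160\sqrt{\nu+2})M$. Conclude with \eqref{eq:Mmoment} as before.
\end{proof}

\appendix
\section{Auxiliary results}
Both embeddings below are classical. The first is proved by Bernstein's argument for the absolute convergence of Fourier series.

\begin{lemma}\label{lem:emb}
For $0\le\beta<\kappa<1$ we have $C^{1+\kappa}_x\hookrightarrow A^\beta$. Moreover, $A^{1/2}\hookrightarrow B^{1/2}_{\infty,1}\cap H^{1/2}$.
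\end{lemma}

\begin{proof}
In this proof $\lesssim$ hides absolute constants. For $n\ge0$ and $j\in\{1,2\}$, let $\Gamma_{n,j}$ be the set of $k\in\Z^2$ with $2^n\le\abs{k_j}=\max\{\abs{k_1},\abs{k_2}\}<2^{n+1}$. These sets cover $\Z^2\setminus\{0\}$. On $\Gamma_{n,j}$ we have $\abs{\exp(i2^{-n}k_j)-1}\ge2\sin(1/2)$. Parseval's identity, applied to the difference between $\partial_jf$ and its translate by $2^{-n}$ in the variable $x_j$, gives
\[
\Big(\sum_{k\in\Gamma_{n,j}}\abs{\hat f(k)}^2\Big)^{1/2}\lesssim2^{-n(1+\kappa)}\norm f_{C^{1+\kappa}_x}.
\]
Since $\Gamma_{n,j}$ has at most $4^{n+2}$ points, the Cauchy--Schwarz inequality yields
\[
\sum_{k\in\Gamma_{n,j}}\abs k^\beta\abs{\hat f(k)}\lesssim2^{n(\beta-\kappa)}\norm f_{C^{1+\kappa}_x}.
\]
Summing over $n$ and $j$, and using $\abs{\hat f(0)}\le\norm f_{L^\infty}$, proves the first embedding.

The norm of $e_k$ in either $B^{1/2}_{\infty,1}$ or $H^{1/2}$ is $\lesssim\max\{1,\abs k\}^{1/2}$. So the Fourier series of $f\in A^{1/2}$ converges absolutely in both spaces, with norm $\lesssim\norm f_{1/2}$.
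\end{proof}

\begin{thebibliography}{GMPR26}
\small
\bibitem[BLW24]{BLW}
F.~Bechtold, T.~Lange and J.~Wichmann, \emph{On convex integration solutions to the surface quasi-geostrophic equation driven by generic additive noise}, Electron. J. Probab. \textbf{29} (2024), no.~173, 1--38. Section numbers refer to arXiv:2311.00670.

\bibitem[BJN26]{BJN}
E.~Bru\`e, R.~Jin and Q.-H.~Nguyen, \emph{Flexibility for the SQG equation with an $L^{4/3+}$ active scalar}, arXiv:2608.16641.

\bibitem[BSV19]{BSV}
T.~Buckmaster, S.~Shkoller and V.~Vicol, \emph{Nonuniqueness of weak solutions to the SQG equation}, Comm. Pure Appl. Math. \textbf{72} (2019), 1809--1874.

\bibitem[CDZ22]{CDZ}
W.~Chen, Z.~Dong and X.~Zhu, \emph{Sharp non-uniqueness of solutions to stochastic Navier--Stokes equations}, arXiv:2208.08321.

\bibitem[CKL21]{CKL}
X.~Cheng, H.~Kwon and D.~Li, \emph{Non-uniqueness of steady-state weak solutions to the surface quasi-geostrophic equations}, Comm. Math. Phys. \textbf{388} (2021), 1281--1295.

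\bibitem[Chr05]{Chr}
M.~Christ, \emph{Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation}, arXiv:math/0503366.

\bibitem[DGR24]{DGR}
M.~Dai, V.~Giri and R.-O.~Radu, \emph{An Onsager-type theorem for SQG}, arXiv:2407.02582.

\bibitem[GMPR26]{GMPR}
N.~Gismondi, K.~Ma, M.~Pathak and A.~F.~Radu, \emph{Non-unique solutions to the periodic gKdV equation}, arXiv:2606.06916.

\bibitem[HLZZ23]{HLZZ}
M.~Hofmanov\'a, X.~Luo, R.~Zhu and X.~Zhu, \emph{Surface quasi-geostrophic equation perturbed by derivatives of space-time white noise}, arXiv:2308.14358.

\bibitem[HZZ21]{HZZa}
M.~Hofmanov\'a, R.~Zhu and X.~Zhu, \emph{Global-in-time probabilistically strong and Markov solutions to stochastic 3D Navier--Stokes equations: existence and non-uniqueness}, arXiv:2104.09889.

\bibitem[HZZ23]{HZZb}
M.~Hofmanov\'a, R.~Zhu and X.~Zhu, \emph{A class of supercritical/critical singular stochastic PDEs: existence, non-uniqueness, non-Gaussianity, non-unique ergodicity}, J. Funct. Anal. \textbf{285} (2023), 110011.

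\bibitem[IM21]{IM}
P.~Isett and A.~Ma, \emph{A direct approach to nonuniqueness and failure of compactness for the SQG equation}, Nonlinearity \textbf{34} (2021), 3122--3162.

\bibitem[Mar08]{Mar}
F.~Marchand, \emph{Existence and regularity of weak solutions to the quasi-geostrophic equations in the spaces $L^p$ or $\dot H^{-1/2}$}, Comm. Math. Phys. \textbf{277} (2008), 45--67.

\bibitem[Nas54]{Nash}
J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem[Res95]{Res}
S.~Resnick, \emph{Dynamical problems in non-linear advective partial differential equations}, Ph.D. thesis, University of Chicago, 1995.

\bibitem[Tao01]{Tao}
T.~Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. (2001), no.~6, 299--328.

\bibitem[Yam22]{Yam}
K.~Yamazaki, \emph{Non-uniqueness in law of the two-dimensional surface quasi-geostrophic equations forced by random noise}, arXiv:2208.05673.
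\end{thebibliography}

\end{document}
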